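\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Xpar}{X_{\mathrm{par}}}
\newcommand{\e}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title{A trace identity and generalized Riley polynomials}
\author{Claude}
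\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho, Kim, Kim and Yoon that the
$u$-polynomial $g(u)$ of a knot diagram has rational coefficients and splits the
generalized Riley polynomial as $R(u^2)=\pm g(u)g(-u)$. If $m$ and $wmw^{-1}$ are
the two meridians defining $R$, then the root of $R$ belonging to a parabolic
representation $\rho$ is the square of $\tr\rho(mw)-\tr\rho(w)$. Up to an explicit
sign, this difference of traces is the corresponding root of $g$. We also prove
that the Riley field, the $u$-field and the trace field of any parabolic
representation of a knot group are equal, as conjectured by the same authors.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Background on Riley polynomials}
For a two-bridge knot, R.~Riley \cite{Riley} found an integral polynomial $R(y)$
whose roots parametrize the conjugacy classes of parabolic representations of the
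knot group. Jo and Kim \cite{JK,JK2} discovered that it is \emph{square-splitting}:
$R(u^2)=\pm g(u)g(-u)$ for an integral polynomial $g$. Their approach uses the
parabolic quandle of Inoue and Kabaya \cite{IK}, in which the image of a meridian is
recorded by a vector in $\C^2$, defined up to sign. March\'e \cite{Marche} gave
another proof, using Frobenius algebras that come from TQFT.

Cho, Kim, Kim and Yoon \cite{CKKY} extended the result to all knots. Given two arcs
of a diagram, with meridians $m_i$ and $m_j$, they consider the numbers
\[
y_{ij}=2-\tr\rho(m_im_j),\qquad u_{ij}=\det(a_i,a_j),
\]
where $a_i$ and $a_j$ are the vectors of the two arcs. The sign of $u_{ij}$ is fixed
by an auxiliary choice called a \emph{sign-type}. As $\rho$ runs over the isolated
conjugacy classes of parabolic representations, these numbers are the roots of the
\emph{generalized Riley polynomial} $R_{ij}$ and of the \emph{$u$-polynomial}
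$g_{ij}$. The main theorem of that paper \cite[Theorems 4.12 and 4.17]{CKKY} says
that, for all choices,
\begin{equation}\label{eq:main}
g_{ij}\in\Q[u],\qquad R_{ij}\in\Q[y],\qquad
R_{ij}(u^2)=(-1)^{\deg g_{ij}}g_{ij}(u)\,g_{ij}(-u).
\end{equation}

The content of \eqref{eq:main} is the rationality of $g_{ij}$, and the only proof we
know for general knots is the original one. It decomposes the variety of colorings
by sign-type, computes the obstruction class, and constructs a bijection between
characters and colorings modulo $\SL(\C)$. It then normalizes the colorings in two
separate cases, so that the Galois group can act on the normal forms. In a later
paper \cite{CKKY2} the same authors shorten the computation of the obstruction class
and extend the correspondence to schemes; see also \cite{GM}.

\subsection{Square roots from traces}
Our proof avoids the variety of colorings, its quotient and the normal forms. In a
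knot group we have $m_j=wm_iw^{-1}$ for some $w$. If $\rho(m_i)=\sm{1&1\\0&1}$ and $c$
is the lower left entry of $\rho(w)$, then
\begin{equation}\label{eq:idea}
y_{ij}=c^2\qquad\text{and}\qquad c=\tr\rho(m_iw)-\tr\rho(w).
\end{equation}
So $y_{ij}$ has a square root which is an integral combination of traces. Its values
are therefore permuted by the automorphisms of $\C$, and square-splitting follows at
once (Theorem~\ref{thm:split}). Following a coloring along the knot shows that this
square root is $u_{ij}$, up to a sign read off from the sign-type. This gives all of
\eqref{eq:main} (Theorem~\ref{thm:main}). No result of \cite{CKKY} or \cite{CKKY2} is
used.

The matrix identities in \eqref{eq:idea} are classical. Recovering entries from
traces is a standard device for groups containing a parabolic element
\cite[Chapter~3]{MR}, and Garoufalidis, Goerner and Zickert \cite{GGZ} use a similar
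computation to show that Ptolemy coordinates lie in the trace field. For two-bridge
knots, the splitting is already tied to a square root of $y$ in the trace field in
\cite{JK}, and March\'e \cite{Marche} deduces it from an explicit square root in the
algebra of functions on the parabolic characters. Our final Galois step is that of
\cite{CKKY}, applied to characters instead of normal forms. What we add is the
observation that \eqref{eq:idea} supplies the square root for every knot, and that it
computes the $u$-value.

\subsection{Riley field, $u$-field, and trace field}
For a fixed $\rho$, the numbers $y_{ij}$ generate the \emph{Riley field} and the
numbers $u_{ij}$ generate the \emph{$u$-field}. Conjectures 2 and 3 of \cite{CKKY}
assert that the $u$-field equals the trace field and the Riley field, respectively.
For two-bridge knots this follows from \cite{JK}. Theorem~\ref{thm:fields} proves
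both conjectures for all knots; it is not needed for \eqref{eq:main}. For hyperbolic
structures, related generators of the invariant trace field were given by Neumann
and Tsvietkova \cite{NT}.

\section{Preliminaries}

\subsection{Wirtinger presentation}
Let $D$ be a diagram with $N$ crossings of an oriented knot $K\subset S^3$, and let
$G=\pi_1(S^3\setminus K)$. Number the arcs $1,\dots,N$ along $K$, with arc $N+1$
meaning arc $1$. The $i$-th crossing is the one where arc $i$ ends. Let $k(i)$ be its
over-arc and $s_i=\pm1$ its sign. Then $G$ is generated by meridians
$m_1,\dots,m_N$ with relations
\[
m_{i+1}=x_im_ix_i^{-1},\qquad\text{where } x_i:=m_{k(i)}^{-s_i}.
\]
For $1\le i,j\le N$ put
\[
w_j:=x_{j-1}\cdots x_1,\qquad w_{ij}:=w_jw_i^{-1},\qquad \lambda:=x_N\cdots x_1,
\]
where $w_1=1$. The relations give $m_j=w_jm_1w_j^{-1}=w_{ij}m_iw_{ij}^{-1}$, and they
show that $\lambda$ commutes with $m_1$. The element $\lambda$ is the inverse of the
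blackboard-framed longitude.

A representation $\rho:G\to\SL(\C)$ is \emph{parabolic} if it is non-abelian and
$\tr\rho(m_1)=2$. Then every $\rho(m_i)$ has trace $2$ and is different from the
identity $I$. The \emph{obstruction class} of $\rho$ is
$\ob(\rho):=\frac12\tr\rho(\lambda)$.

\subsection{Parabolic quandle}
For $a,b\in\C^2$ write $\br{a,b}:=\det(a,b)$. For $a=\binom pq$ define a matrix
$M(a)$ by
\begin{equation}\label{eq:M}
M(a)v=v+\br{a,v}\,a,\qquad\text{that is,}\qquad
M(a)=\begin{pmatrix}1-pq&p^2\\-q^2&1+pq\end{pmatrix}.
\end{equation}
An element of $\SL(\C)$ of trace $2$ has the form
$\sm{1-r&\alpha\\-\beta&1+r}$ with $r^2=\alpha\beta$. Hence it equals $M(a)$ for a
vector $a$ that is unique up to sign. Since $\SL(\C)$ preserves $\br{\,,}$, we have
\begin{equation}\label{eq:equiv}
A\,M(a)A^{-1}=M(Aa)\qquad\text{for }A\in\SL(\C).
\end{equation}

\subsection{Character variety}
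Let $\Xpar$ be the set of characters $\chi=\tr\circ\rho$ of parabolic
representations. For $\gamma\in G$ let $t_\gamma(\chi):=\chi(\gamma)$. The
Zariski-closed subsets of $\Xpar$ are the common zero sets of complex polynomials in
the $t_\gamma$. The ring generated by the trace functions of a finitely generated
group is finitely generated \cite[Proposition 1.4.1]{CS}, so $\Xpar$ is a Noetherian
space and the set $Z$ of its isolated points is finite. This is the zero-dimensional
part of $\Xpar$, over which the polynomials of \cite{CKKY} are defined. If $\Xpar$ is
finite then $Z=\Xpar$, but we do not assume this. Put
$Z^\pm:=\{\chi\in Z\mid\chi(\lambda)=\pm2\}$.

\begin{lem}\label{lem:galois}
Let $f$ be a polynomial in the $t_\gamma$ with rational coefficients, and let $S$ be
$Z$, $Z^+$ or $Z^-$. Then $\prod_{\chi\in S}(u-f(\chi))\in\Q[u]$.
\end{lem}

\begin{proof}
Let $\sigma$ be a field automorphism of $\C$. Applied to matrix entries, it permutes
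the parabolic representations, so $\chi\mapsto\sigma\circ\chi$ is a bijection of
$\Xpar$. This bijection is a homeomorphism, since it takes the zero set of a
polynomial in the $t_\gamma$ to that of the polynomial with conjugated coefficients.
Hence it permutes $Z$, and also $Z^\pm$ because $\sigma(\pm2)=\pm2$. As
$\sigma(f(\chi))=f(\sigma\circ\chi)$, the coefficients of the product are fixed by
$\sigma$. The fixed field of $\Aut(\C)$ is $\Q$.
\end{proof}

\section{Riley polynomial and $u$-polynomial}

\subsection{Square-splitting}
Fix any two arcs $i$ and $j$.

\begin{defn}
The \emph{$y$-value} and the \emph{generalized Riley polynomial} are
\[
y_{ij}:=2-t_{m_im_j},\qquad R_{ij}(y):=\prod_{\chi\in Z}\bigl(y-y_{ij}(\chi)\bigr).
\]
We also introduce the function $\tau_{ij}:=t_{m_iw_{ij}}-t_{w_{ij}}$ on $\Xpar$.
\end{defn}

The Riley polynomial at a crossing is the case $j=k(i)$.

\begin{lem}\label{lem:trace}
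Let $\rho$ be a parabolic representation with character $\chi$, and let
$\rho(m_i)=M(a)$. Then
\[
\tau_{ij}(\chi)=\br{a,\rho(w_{ij})a}\qquad\text{and}\qquad
y_{ij}(\chi)=\tau_{ij}(\chi)^2.
\]
\end{lem}

\begin{proof}
For any matrix $A$, the product $(M(a)-I)A$ is the map $v\mapsto\br{a,Av}\,a$.
Taking its trace gives
\begin{equation}\label{eq:trace}
\tr(M(a)A)-\tr A=\br{a,Aa}.
\end{equation}
The case $A=\rho(w_{ij})$ is the first formula. Next put $b=\rho(w_{ij})a$, so that
$\rho(m_j)=M(b)$ by \eqref{eq:equiv}. The case $A=M(b)$ reads
$-y_{ij}(\chi)=\br{a,\,a+\br{b,a}b}=-\br{a,b}^2$, which is the second formula.
\end{proof}

\begin{thm}\label{thm:split}
The polynomials $R_{ij}(y)$ and $h(u):=\prod_{\chi\in Z}(u-\tau_{ij}(\chi))$ have
rational coefficients, and $R_{ij}(u^2)=(-1)^{|Z|}h(u)h(-u)$.
\end{thm}

\begin{proof}
Both are rational by Lemma~\ref{lem:galois}. By Lemma~\ref{lem:trace} we have
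$u^2-y_{ij}=-(u-\tau_{ij})(-u-\tau_{ij})$, and we multiply this over $Z$.
\end{proof}

This proves square-splitting over $\Q$. It remains to compare $h$ with the particular
factors that are defined by sign-types.

\subsection{Sign-types and obstruction classes}
A \emph{sign-type} is a tuple $\e\in\{\pm1\}^N$. Its \emph{total sign} is
$[\e]:=\e_1\cdots\e_N$, and we write $e_j:=\e_1\cdots\e_{j-1}$. A \emph{coloring} of
$\rho$ with sign-type $\e$ is a tuple of vectors $(a_1,\dots,a_N)$ such that
\begin{equation}\label{eq:color}
M(a_n)=\rho(m_n),\qquad \e_na_{n+1}=\rho(x_n)a_n\qquad(1\le n\le N).
\end{equation}
The second equation is the signed quandle relation of \cite[Section 3.1]{CKKY}. The
\emph{$u$-value} of the coloring is $u_{ij}:=\br{a_i,a_j}$.

Part (1) below is \cite[Theorems 3.8 and 3.10]{CKKY}. We obtain it by iterating the
relation along the knot, as is done for the obstruction class in \cite{CKKY2}.

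\begin{prop}\label{prop:color}
Let $\rho$ be a parabolic representation with character $\chi$.
\begin{enumerate}
\item We have $\ob(\rho)=\pm1$, and $\rho$ has a coloring with sign-type $\e$ if and
only if $[\e]=\ob(\rho)$. This coloring is unique up to an overall sign.
\item Its $u$-value is $u_{ij}=e_ie_j\,\tau_{ij}(\chi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take either of the two vectors $a_1\ne0$ with $M(a_1)=\rho(m_1)$. Since $\lambda$
commutes with $m_1$, \eqref{eq:equiv} gives $M(\rho(\lambda)a_1)=M(a_1)$, so $a_1$ is
an eigenvector of $\rho(\lambda)$ with eigenvalue $\pm1$. As $\det\rho(\lambda)=1$,
this eigenvalue is $\ob(\rho)$.

The relations at the first $N-1$ crossings say exactly that $a_n=e_n\rho(w_n)a_1$ for
all $n\le N$, and these vectors satisfy $M(a_n)=\rho(m_n)$ by \eqref{eq:equiv}. The
relation at the last crossing then reads $\rho(\lambda)a_1=[\e]a_1$. This proves (1).
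Finally $a_j=e_ie_j\rho(w_{ij})a_i$, so (2) follows from Lemma~\ref{lem:trace}.
\end{proof}

\subsection{$u$-polynomials}
Fix arbitrary sign-types $\e^+$ and $\e^-$ with total signs $+1$ and $-1$. By
Proposition~\ref{prop:color} we have $Z=Z^+\sqcup Z^-$, and each $\chi\in Z^\pm$ has a
well-defined $u$-value $u_{ij}(\chi)$ for the sign-type $\e^\pm$.

\begin{defn}
The \emph{$u$-polynomial} is $g_{ij}:=g_{ij}^+g_{ij}^-$, where
$g_{ij}^\pm(u):=\prod_{\chi\in Z^\pm}(u-u_{ij}(\chi))$.
\end{defn}

\begin{thm}\label{thm:main}
For every knot diagram, every pair of arcs and every choice of $\e^\pm$, the
polynomials $g_{ij}^+$, $g_{ij}^-$, $g_{ij}$ and $R_{ij}$ have rational coefficients,
and
\[
R_{ij}(u^2)=(-1)^{\deg g_{ij}}g_{ij}(u)\,g_{ij}(-u).
\]
\end{thm}

\begin{proof}
On each of $Z^+$ and $Z^-$, the function $u_{ij}$ is a constant sign times
$\tau_{ij}$, by Proposition~\ref{prop:color}. So the proof of Theorem~\ref{thm:split}
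applies with $u_{ij}$ in place of $\tau_{ij}$: Lemma~\ref{lem:galois} gives
rationality, and $y_{ij}=u_{ij}^2$ gives the factorization.
\end{proof}

\begin{rmk}
If $R_{ij}\in\Z[y]$, then the roots of $g_{ij}$ are algebraic integers and hence
$g_{ij}\in\Z[u]$. This applies to Riley's original polynomial, and recovers the
theorem of Jo and Kim.
\end{rmk}

\begin{rmk}
The sign-type enters Proposition~\ref{prop:color}(2) only through $e_ie_j$. Changing
$\e^\pm$ thus either fixes or negates all the roots of $g_{ij}^\pm$ together. This is
the coupling of signs between irreducible factors that is noted in \cite{CKKY}. From
our point of view it arises because the roots are values of the single function
$\tau_{ij}$.
\end{rmk}

\section{Trace field}

Fix a parabolic representation $\rho$, whose character need not be isolated, and a
coloring of $\rho$. The \emph{Riley field} $\Q(\{y_{ij}\})$ and the \emph{$u$-field}
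$\Q(\{u_{ij}\})$ are generated by the $y$-values and the $u$-values of all pairs of
arcs. The \emph{trace field} $\Q(\tr\rho)$ is generated by the traces of $\rho(G)$.

\begin{thm}\label{thm:fields}
We have $\Q(\{y_{ij}\})=\Q(\{u_{ij}\})=\Q(\tr\rho)$.
\end{thm}

\begin{proof}
Put $F=\Q(\{y_{ij}\})$. From $y_{ij}=u_{ij}^2$ and $u_{ij}=\pm\tau_{ij}$ we get
$F\subset\Q(\{u_{ij}\})\subset\Q(\tr\rho)$. It is therefore enough to conjugate
$\rho$ into $\SL(F)$.

By \eqref{eq:M} and \eqref{eq:color}, at the $i$-th crossing we have
\[
\e_ia_{i+1}=a_i+s_iu_{ik}\,a_k,\qquad k=k(i).
\]
If $u_{ik}$ vanished at every crossing, all the matrices $\rho(m_i)$ would be equal
and $\rho$ would be abelian. So we may choose a crossing with $u:=u_{ik}\neq0$. Write
$s=s_i$ and $y=u^2\in F$. After conjugation,
\[
a_i=\binom10,\qquad a_k=\binom0u,\qquad a_{i+1}=\pm\binom{1}{sy}.
\]
For any arc $l$, with $a_l=\binom pq$, we then have
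\[
y_{il}=q^2,\qquad y_{kl}=yp^2,\qquad y_{i+1,l}=q^2-2sy\,pq+y^2p^2.
\]
Since $y\ne0$, these equations show in turn that $q^2$, $p^2$ and $pq$ lie in $F$. By
\eqref{eq:M}, $\rho(m_l)\in\SL(F)$ for every $l$.
\end{proof}

\begin{cor}
The Riley field does not depend on the diagram, and the trace field is generated by
the traces of the products $\rho(m_im_j)$ of two Wirtinger generators. \qed
\end{cor}

\section{Computations}

\subsection{$4_1$ knot}
In the diagram of \cite[Section 7.1]{CKKY} we have
$(x_1,x_2,x_3,x_4)=(m_3,m_4^{-1},m_1,m_2^{-1})$. Since $m_4=m_1m_3m_1^{-1}$, we get
$w_{13}=m_1m_3^{-1}m_1^{-1}m_3$. With $\rho(m_1)=\sm{1&1\\0&1}$ and
$\rho(m_3)=\sm{1&0\\-y&1}$, where $y=y_{13}$, we find
\[
\rho(w_{13})=\begin{pmatrix}1+y+y^2&-y\\y^2&1-y\end{pmatrix}.
\]
The relation $m_3=w_{13}m_1w_{13}^{-1}$ holds exactly when $y^2+y+1=0$, and
$\tau_{13}$ is the lower left entry $y^2$. As predicted, $\tau_{13}^2=y^4=y$. Hence
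$h(u)=u^2+u+1$ and
\[
R_{13}(u^2)=u^4+u^2+1=(u^2+u+1)(u^2-u+1).
\]
For the sign-type $(1,1,-1,1)$ we have $e_1e_3=1$, and $h$ agrees with the
$u$-polynomial computed in \cite{CKKY}.

\subsection{Links}
The proof of Theorem~\ref{thm:split} needs only that the two meridians are conjugate,
with $w_{ij}$ any conjugating element. It therefore applies also to two arcs on the
same component of a link. This accounts for the behavior of the Whitehead link found
in \cite[Section 7.4]{CKKY}. At its self-crossing $R(y)=y^2+4$, and
\[
R(u^2)=(u^2-2u+2)(u^2+2u+2).
\]
At the crossings between the two components the meridians are not conjugate, and
$R(u^2)=u^4\pm2u^2+2$ is irreducible over $\Q$.

\begin{thebibliography}{CKKY26}

\bibitem[CKKY22]{CKKY}
Y.~Cho, H.~Kim, S.~Kim and S.~Yoon,
\emph{Parabolic representations and generalized Riley polynomials},
arXiv:2204.00319.

\bibitem[CKKY26]{CKKY2}
Y.~Cho, H.~Kim, S.~Kim and S.~Yoon,
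\emph{Computations of parabolic character schemes of knots},
arXiv:2608.06890.

\bibitem[CS83]{CS}
M.~Culler and P.~B.~Shalen,
\emph{Varieties of group representations and splittings of $3$-manifolds},
Ann. of Math. (2) \textbf{117} (1983), 109--146.

\bibitem[GGZ14]{GGZ}
S.~Garoufalidis, M.~Goerner and C.~K.~Zickert,
\emph{The Ptolemy field of $3$-manifold-representations},
arXiv:1401.5542.

\bibitem[GM26]{GM}
\'A.~Gonz\'alez-Prieto and J.~Mart\'inez,
\emph{Parabolic character varieties of knots via quandle representations},
arXiv:2611.35327.

\bibitem[IK14]{IK}
A.~Inoue and Y.~Kabaya,
\emph{Quandle homology and complex volume},
Geom. Dedicata \textbf{171} (2014), 265--292.

\bibitem[JK20]{JK}
K.~Jo and H.~Kim,
\emph{Symplectic quandles and parabolic representations of $2$-bridge knots and links},
arXiv:2002.10792.

\bibitem[JK22]{JK2}
K.~Jo and H.~Kim,
\emph{Continuant, Chebyshev polynomials, and Riley polynomials},
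J. Knot Theory Ramifications \textbf{31} (2022).

\bibitem[MR03]{MR}
C.~Maclachlan and A.~W.~Reid,
\emph{The arithmetic of hyperbolic $3$-manifolds},
Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem[Mar23]{Marche}
J.~March\'e,
\emph{Signatures of TQFTs and trace fields of two-bridge knots},
arXiv:2309.03656.

\bibitem[NT14]{NT}
W.~Neumann and A.~Tsvietkova,
\emph{Intercusp geodesics and the invariant trace field of hyperbolic $3$-manifolds},
arXiv:1402.5582.

\bibitem[Ril72]{Riley}
R.~Riley,
\emph{Parabolic representations of knot groups, I},
Proc. London Math. Soc. (3) \textbf{24} (1972), 217--242.

\end{thebibliography}

\end{document}
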